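\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}\\}

\title{Stokes capacity of arbitrary sets and homogenization in randomly perforated domains under the optimal moment condition}
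\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Stokes capacity, or resistance matrix, of every compact subset of $\R^d$, $d\ge3$, is comparable to its Newtonian capacity, with constants that depend only on $d$. In particular it is subadditive up to a constant. The proof constructs a divergence-free corrector which stops the flow exactly on the set and obeys the pointwise bounds of a single-layer potential of the scalar equilibrium measure. With this corrector we derive the Darcy, Brinkman and Stokes limits for domains perforated by random, overlapping holes of arbitrary shapes, under a moment condition that cannot be weakened. This removes the additional integrability required by Giunti and H\"ofer for Brinkman's law and by Giunti for Darcy's law. For Brinkman's law the holes need only be stationary and ergodic.

\smallskip
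\noindent{\bf Mathematics subject classification (MSC 2020)}: 35B27, 31B15, 35Q35, 60G55, 76D07
\end{abstract}

\maketitle

\section{Introduction}

We study the slow flow of a viscous fluid past many small random obstacles:
\begin{equation}\label{eq:stokes}
\left\{
\begin{aligned}
&-\Delta u^\eps+\nabla p^\eps=f,\quad \nabla\cdot u^\eps=0 &\quad&\text{in }\Omega^\eps,\\
&u^\eps=0 &\quad&\text{on }\partial\Omega^\eps,
\end{aligned}
\right.
\qquad
\Omega^\eps=\Omega\setminus\bigcup_{z\in\Phi,\ \eps z\in\Omega}(\eps z+\eps^\alpha T_z).
\end{equation}
Here $\Omega\subset\R^d$ is a bounded domain, $d\ge3$ and $\alpha>1$. The centres $z$ form a stationary point process $\Phi$, and $T_z$ is a random compact set of radius $\rho_z$. The radii are unbounded and the centres are not separated, so the holes overlap and form clusters.

For the Laplace equation, clusters are controlled by the subadditivity of the Newtonian capacity
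\[
\capa(K)=\inf\Big\{\int_{\R^d}|\nabla v|^2:\ v\in C^\infty_c(\R^d),\ v=1\text{ near }K\Big\}.
\]
For \eqref{eq:stokes} the relevant quantity is the \emph{Stokes capacity}, the symmetric matrix given by
\begin{equation}\label{eq:M}
M(K)\xi\cdot\xi=\inf\Big\{\int_{\R^d}|\nabla w|^2:\ w\in C^\infty_c(\R^d;\R^d),\ \nabla\cdot w=0,\ w=\xi\text{ near }K\Big\}.
\end{equation}
The vector $M(K)\xi$ is the force needed to tow the compact set $K$ at velocity $\xi$. Maxima, products and truncations all destroy the constraint $\nabla\cdot w=0$, so the scalar arguments give no upper bound on $M(K)$. The aim of this paper is to prove such a bound with no assumption on $K$, and to homogenize \eqref{eq:stokes} under the moment condition that is known to suffice for the Laplace equation.

\subsection{Clusters and capacities: what is known}

The limit of \eqref{eq:stokes} is decided by the scale
\begin{equation}\label{eq:sigma}
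\sigma_\eps^2=\eps^{d}a^{2-d},\qquad\text{where } a=\eps^\alpha.
\end{equation}
For periodic holes Allaire \cite{Al1,Al2}, extending the scalar theory of Cioranescu and Murat \cite{CM}, found three regimes.
\begin{itemize}
\item In the \emph{\underline{super-critical}} regime $\alpha<\frac d{d-2}$, we have $\sigma_\eps\to0$ and the limit is Darcy's law.
\item In the \emph{\underline{critical}} regime $\alpha=\frac d{d-2}$, we have $\sigma_\eps=1$ and the limit is Brinkman's law.
\item In the \emph{\underline{sub-critical}} regime $\alpha>\frac d{d-2}$, we have $\sigma_\eps\to\infty$ and the holes leave no trace.
\end{itemize}

For the Laplace equation outside random balls, a finite moment of order $d/\alpha$ of the radii is enough. This is due to Giunti, H\"ofer and Vel\'azquez \cite{GHV} in the critical regime and to Giunti \cite{Gi} in the super-critical one. For the Stokes system, Giunti and H\"ofer \cite{GH,GH2} obtained Brinkman's law and Giunti \cite{Gi} obtained Darcy's law. Both results concern balls with Poisson centres, and both need a moment of order $d/\alpha+\beta$ with $\beta>0$. These authors attribute the loss to the failure of subadditivity for $M$. The extra moment lets them sort the balls into finitely many size classes, each with clusters of bounded cardinality, and correct the divergence class by class. Each class costs a constant factor, and the number of classes is not bounded as $\beta\to0$. As far as we know, the case $\beta=0$ has remained open. Other results beyond the periodic setting concern holes of equal size \cite{Hi,HJ,HHR} or special geometries such as slender bodies and trusses \cite{HH1,HH2}.

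The comparison of $M$ with $\capa$ has a history of its own. Hubbard and Douglas \cite{HD} proposed the capacity as an approximation to the friction of a particle of any shape. The inequality $M(K)\ge\capa(K)I$ is elementary. Lower bounds of this kind appear in Bresch \cite{Br}, and B\l awzdziewicz, Wajnryb, Given and Hubbard \cite{BWGH} proved sharp ones, including $\operatorname{tr}M(K)^{-1}\le2/\capa(K)$ for $d=3$. The upper bounds that we know come from enclosing $K$ in a ball, as in \cite{Br}, or from assumptions on its geometry.

\subsection{Correctors as layer potentials: from one hole to an arbitrary set}

A related approach appears in the work of Jing, Lu and Prange \cite{JLP} on periodic holes; see also \cite{Ji}. They write the two-scale corrector in terms of layer potentials, identify $M$ as a capacitance through the equilibrium densities on the hole, and read the estimates off the kernels. One corrector then serves in all three regimes. Following them, we treat all three regimes and use layer potentials for an isolated hole (Lemma \ref{lem:cell}).

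For a cluster there is an obstruction. The densities in \cite{JLP} are found by inverting a boundary integral operator, and the norm of the inverse depends on the shape. We use instead the \emph{scalar} equilibrium measure $\mu_K$, which is positive and has known mass. We construct a divergence-free field $b$, equal to a given unit vector near $K$, such that
\begin{equation}\label{eq:intro}
|b(x)|\le C\int\frac{d\mu_K(y)}{|x-y|^{d-2}},\qquad |\nabla b(x)|\le C\int\frac{d\mu_K(y)}{|x-y|^{d-1}}.
\end{equation}
These are the bounds of a Stokes single-layer potential whose density is dominated by $\mu_K$.

The field is built from large scales to small ones. At scale $r$ we lower the speed of the flow near $x$ by a multiple of $r^{2-d}\mu_K(B(x,r))$, which is the contribution of that scale to the equilibrium potential. The displaced fluid raises the speed elsewhere. However, flux spreads over cross-sections of dimension $d-1$, whereas capacity has dimension $d-2$. Because of this gap, the rise can be kept below half of the decrease obtained at the previous scale. On $K$ the equilibrium potential equals one, so the speed reaches zero there after finitely many steps.

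The fluid is rerouted by the continuous max-flow min-cut duality; see Strang \cite{St}. Nonlinear constructions that keep a supremum bound from one scale to the next are familiar from Bourgain and Brezis \cite{BB}, although the mechanism here is different. The division into good and bad holes in Section \ref{sec:hom}, and the use of size classes, are adapted from \cite{GHV,GH}.

\subsection{Statement of the main results}

We begin with the deterministic estimate.

\begin{theorem}[comparison of capacities]\label{thm:cap}
Let $d\ge3$. There is a constant $C$, depending only on $d$, such that every compact set $K\subset\R^d$ satisfies
\begin{equation}\label{eq:main}
\capa(K)\,I\le M(K)\le C\capa(K)\,I.
\end{equation}
Consequently $M(K)\le C\sum_iM(K_i)$ whenever $K$ is covered by countably many compact sets $K_i$.
\end{theorem}

In the next statement $\langle\cdot\rangle$ is the mean per unit volume defined in Section \ref{sec:setup}, and $\ol M=\langle M(T)\rangle$.

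\begin{theorem}[homogenization under the optimal moment condition]\label{thm:hom}
Let $\alpha>1$, let Assumption \ref{ass} hold, and suppose that
\begin{equation}\label{eq:moment}
\langle\rho^{d/\alpha}\rangle<\infty.
\end{equation}
Then, almost surely, the following holds as $\eps\to0$.
\begin{itemize}
\item[(1)] In the \emph{\underline{super-critical}} regime, suppose that $\Phi$ is a Poisson process with independent, identically distributed marks, and that $f\in L^q(\Omega)$ for some $q>2$. Then $u^\eps/\sigma_\eps^2\to u$ in $L^p(\Omega)$ for every $p\in[1,2)$, where
\[
\ol Mu+\nabla p_0=f\quad\text{and}\quad\nabla\cdot u=0\quad\text{in }\Omega,\qquad u\cdot n=0\quad\text{on }\partial\Omega.
\]
\item[(2)] In the \emph{\underline{critical}} regime, for $f\in H^{-1}(\Omega)$, we have $u^\eps\rightharpoonup u$ in $H^1_0(\Omega)$, where
\[
-\Delta u+\ol Mu+\nabla p_0=f\quad\text{and}\quad\nabla\cdot u=0\quad\text{in }\Omega.
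\]
\item[(3)] In the \emph{\underline{sub-critical}} regime, for $f\in H^{-1}(\Omega)$, we have $u^\eps\to u$ in $H^1_0(\Omega)$, where $u$ solves the Stokes system in $\Omega$ with force $f$.
\end{itemize}
\end{theorem}

For Poisson balls, items (1) and (2) settle the case $\beta=0$ left by \cite{Gi} and \cite{GH}. Items (2) and (3) require no mixing and no control of the size of clusters. The theorem is qualitative and concerns the velocity only. We make no attempt to optimize the constant in \eqref{eq:main}.

\begin{remark}[optimality]
Take Poisson balls with $\langle\rho^{d/\alpha}\rangle=\infty$. Choose a ball $B\subset\Omega$ whose dilates $2^nB$ are disjoint. The numbers of points $z\in2^nB$ with $\rho_z>2^{n\alpha}\operatorname{diam}\Omega$ are independent Poisson variables, and the sum of their means is infinite. Almost surely, therefore, $\Omega^\eps$ is empty for infinitely many $\eps=2^{-n}$. Thus \eqref{eq:moment} is necessary in all three regimes. This observation is made in \cite{Gi}.
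\end{remark}

The same construction controls the spectrum. For a nonempty open set $U\subset\R^d$, let $\lambda_k(U)$ be the $k$-th min-max value of $\int|\nabla v|^2/\int|v|^2$ on $C_c^\infty(U;\R^d)$. Let $\Lambda_k(U)$ be the corresponding value on the divergence-free subspace. For bounded $U$ these are the Dirichlet eigenvalues of the vector Laplacian and of the Stokes operator.

\begin{theorem}[comparison of eigenvalues]\label{thm:eig}
Let $d\ge3$. There is a constant $C$, depending only on $d$, such that $\lambda_k(U)\le\Lambda_k(U)\le C\lambda_k(U)$ for all $U$ and all $k\ge1$.
\end{theorem}

\subsection{Organization of the paper}

Section \ref{sec:layer} treats the equilibrium potential and the corrector of an isolated hole. Section \ref{sec:corr} is the core of the paper and constructs the corrector \eqref{eq:intro}. Theorems \ref{thm:cap} and \ref{thm:eig} are deduced in Section \ref{sec:cap}, and Theorem \ref{thm:hom} in Section \ref{sec:hom}. Appendix \ref{app:tools} states the classical results that we use. Appendix \ref{app:poisson} proves the two estimates that rely on the Poisson law.

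\subsection{Probabilistic setup and assumptions}\label{sec:setup}

For a nonempty compact set $T_z$ we put $\rho_z=\max\{1,\max_{x\in T_z}|x|\}$. If $F_z$ is a function of the marked process as seen from its point $z$, we write
\[
\langle F\rangle=\mathbb E\sum_{z\in\Phi\cap[0,1)^d}F_z .
\]

\begin{assumption}\label{ass}
The set $\Omega\subset\R^d$, $d\ge3$, is a bounded Lipschitz domain. The family $(z,T_z)_{z\in\Phi}$ is a stationary ergodic marked point process with distinct centres. Its marks are nonempty compact subsets of $\R^d$, and $\langle\capa(T)\rangle>0$.
\end{assumption}

The map $T\mapsto M(T)\xi\cdot\xi$ is upper semicontinuous for the Hausdorff distance, hence measurable. Monotonicity and scaling give $M(T_z)\le C\rho_z^{d-2}I$. So, for $\alpha\le\frac d{d-2}$, the matrix $\ol M$ is finite under \eqref{eq:moment}. It is positive definite by the lower bound in \eqref{eq:main}.

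\subsection{Notation}

We write $B(x,r)$ for the open ball, $B_r=B(0,r)$, and $Q(x,r)=x+(-r,r)^d$. A field is \emph{solenoidal} if its distributional divergence vanishes. The smooth solenoidal fields with compact support in $U$ form the space $\cV(U)$, and $V(U)$ is its completion for $\|\nabla\cdot\|_{L^2}$. Fields are extended by zero. The solution of \eqref{eq:stokes} is the minimizer of $\int|\nabla w|^2-2\int f\cdot w$ on $V(\Omega^\eps)$. By mollification, $V(U)$ contains every solenoidal $H^1$ field with compact support in $U$, and such fields may be used in \eqref{eq:M}.

``Near $K$'' means almost everywhere in a neighbourhood of $K$. Outside Section \ref{sec:hom} and Appendix \ref{app:poisson}, all constants depend only on $d$.

\section{Capacities and layer potentials}\label{sec:layer}

\subsection{The scalar equilibrium potential}

For a positive measure $\mu$ and $s=1,2$, let $I_s\mu(x)=\int|x-y|^{s-d}\,d\mu(y)$. Let $K$ be a finite union of closed balls. Every point of $K$ is regular, so classical potential theory \cite{La} gives a positive measure $\mu_K$ on $\partial K$ with
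\begin{equation}\label{eq:equil}
I_2\mu_K\le1\ \text{ in }\R^d,\qquad I_2\mu_K=1\ \text{ on }K,\qquad \mu_K(\R^d)+\|I_1\mu_K\|_{L^2}^2\le C\capa(K).
\end{equation}
The last bound uses the composition formula $\|I_1\mu\|_{L^2}^2=c\int I_2\mu\,d\mu$. By the definition of $\capa$, every compact set lies in a finite union of closed balls whose capacity is arbitrarily close to its own.

\subsection{The corrector of an isolated hole}

Let $T$ be compact, and let $\cA_\xi$ be the closure in $V(\R^d)$ of the fields admissible for $M(T)\xi\cdot\xi$. It is an affine space parallel to $\cA_0$. Its element of least norm $w_\xi$ is linear in $\xi$ and orthogonal to $\cA_0$. Hence \eqref{eq:M} does define a quadratic form, and
\begin{equation}\label{eq:orth}
M(T)\xi\cdot\xi=\|\nabla w_\xi\|_{L^2}^2=\int\nabla w_\xi:\nabla v\qquad\text{for all }v\in\cA_\xi .
\end{equation}

\begin{lemma}\label{lem:cell}
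Let $T\subset\ol B_k$ be compact, let $t\ge4k$, and put $\vartheta=(k/t)^{(d-2)/2}$.
\begin{itemize}
\item[(1)] For every $\xi\in\R^d$ there is a solenoidal $\chi\in H^1_0(B_{2t})$, equal to $\xi$ near $T$, with
\[
\int|\nabla\chi|^2\le(1+C\vartheta)M(T)\xi\cdot\xi+\vartheta|\xi|^2 .
\]
\item[(2)] If $v\in H^1(B_{2t})$ is solenoidal, vanishes near $T$ and has mean value $\bar v$, then
\[
M(T)\bar v\cdot\bar v\le(1+C\vartheta)\int_{B_{2t}}|\nabla v|^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The field $w_\xi$ belongs to $L^{2d/(d-2)}$ and solves the homogeneous Stokes system in $\{|x|>k\}$. By Green's representation formula \cite[Section V.3]{Ga}, outside $\ol B_{2k}$ it is the sum of a single-layer and a double-layer potential on $\partial B_{2k}$. Up to sign, the densities are its traction and its trace. The single layer of the normal vector vanishes, so we may take the pressure to have mean zero on $\partial B_{2k}$. Interior estimates then bound the two densities by $Ck^{-d/2}\|\nabla w_\xi\|_{L^2}$ and $Ck^{1-d/2}\|\nabla w_\xi\|_{L^2}$. The decay of the kernels gives
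\[
|w_\xi(x)|+|x|\,|\nabla w_\xi(x)|\le Ck^{(d-2)/2}|x|^{2-d}\|\nabla w_\xi\|_{L^2}\qquad\text{for }|x|\ge4k .
\]
On the annulus $A_t=B_{2t}\setminus B_t$ we obtain
\begin{equation}\label{eq:tail}
\|\nabla w_\xi\|_{L^2(A_t)}+t^{-1}\|w_\xi\|_{L^2(A_t)}\le C\vartheta\|\nabla w_\xi\|_{L^2}.
\end{equation}

Let $\cC_t$ be the solenoidal cut-off of Appendix \ref{app:tools}. For (1), apply $\cC_t$ to an admissible field close enough to $w_\xi$, and use \eqref{eq:cutoff} and \eqref{eq:tail}. For (2), use \eqref{eq:orth} with $\xi=\bar v$ and the field $\cC_t(\bar v-v)\in\cA_{\bar v}$. By \eqref{eq:cutoff}, \eqref{eq:tail} and Poincar\'e's inequality,
\[
\|\nabla w_{\bar v}\|_{L^2}^2\le(1+C\vartheta)\|\nabla w_{\bar v}\|_{L^2}\|\nabla v\|_{L^2(B_{2t})}.\qedhere
\]
\end{proof}

\section{Solenoidal correctors for arbitrary sets}\label{sec:corr}

We first work on the unit lattice. Let $h\ge3$ and put $R=(7+d\log h)h$. In the next two lemmas the constants do not depend on $h$. For a smooth solenoidal field $u$ on $\R^d$, a point $x\in\R^d$ and a site $z\in\Z^d$, we set
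\[
q_z=\ol{Q(z,3)},\qquad u^*(x)=\sup_{Q(x,2h)}|u|,\qquad m(z)=\sup_{Q(z,2R)}|u| .
\]
Note that $u^*\le m(z)$ on $Q(z,R)$.

\subsection{Stopping the flow on a sparse set}

The essential feature of the following lemma is the coefficient $1$ in front of $u^*$.

\begin{lemma}\label{lem:block}
There are constants $c_0,C_0>0$ with the following property. Let $Z\subset\Z^d$ be a finite set such that
\begin{equation}\label{eq:sparse}
\#\big(Z\cap Q(x,2h)\big)\le c_0h^{d-1}\qquad\text{for all }x\in\R^d .
\end{equation}
Put $E=\bigcup_{z\in Z}q_z$, $O=\bigcup_{z\in Z}Q(z,R)$ and $m_Z(x)=\sum_{z\in Z\cap Q(x,R)}m(z)$. Then there is a solenoidal $u'\in L^\infty_{\rm loc}(\R^d)$ with
\[
u'=0\ \text{ on }E,\qquad u'=u\ \text{ outside }O,\qquad |u'|\le u^*+C_0h^{1-d}m_Z .
\]
\end{lemma}

\begin{proof}
Write $\omega=u^*+C_0h^{1-d}m_Z$. We first prove that every open set $S_0$ with smooth compact boundary satisfies
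\begin{equation}\label{eq:cut}
\Big|\int_Ou\cdot D\one_{S_0}\Big|\le\int_O\omega\,d\pi ,
\end{equation}
where $\pi$ is the surface measure on $\partial S_0\setminus E$.

Let $S=S_0\setminus E$. The function $\one_{S_0}-\one_S$ has bounded variation and compact support in $O$. As $u$ is solenoidal, we may replace $S_0$ by $S$ on the left of \eqref{eq:cut}. If $\tau_z$ is the surface measure on $\partial q_z$, then
\[
|D\one_S|\le\pi+\sum_{z\in Z}\tau_z .
\]

\step{Step 1: sites near which the cut is large.}
Call $z\in Z$ \emph{crossed} if $\pi(Q(z,R))\ge c_0h^{d-1}$, and \emph{quiet} otherwise. Let $\tau$ be the sum of the $\tau_z$ over the crossed sites. Then
\begin{equation}\label{eq:crossed}
\int u^*\,d\tau\le C\sum_{z\text{ crossed}}m(z)\le\frac{Ch^{1-d}}{c_0}\sum_{z\in Z}m(z)\,\pi(Q(z,R))=\frac{Ch^{1-d}}{c_0}\int_Om_Z\,d\pi .
\end{equation}

\step{Step 2: near a quiet site, $S$ is almost full or almost empty.}
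Let $\ell(x)$ be the distance from $x$ to the set of quiet sites in the maximum norm, with $\ell=\infty$ if there are none. Put $U=\{\ell<R-h\}\subset O$. For $x\in U$, the cube $Q=Q(x,h)$ lies in $Q(z,R)$ for some quiet $z$. Together with \eqref{eq:sparse}, this gives $|D\one_S|(Q)\le Cc_0h^{d-1}$. The relative isoperimetric inequality yields
\[
\min\{|Q\cap S|,|Q\setminus S|\}\le C\big(|D\one_S|(Q)\big)^{\frac d{d-1}}\le Cc_0^{\frac1{d-1}}\,h\,|D\one_S|(Q).
\]
We fix $c_0$ so small that this implies
\begin{equation}\label{eq:iso}
\min\{|Q\cap S|,|Q\setminus S|\}\le\min\big\{\tfrac14|Q|,\ e^{-2}h\,|D\one_S|(Q)\big\}.
\end{equation}
Let $\iota(x)=1$ if $S$ fills more than half of $Q(x,h)$, and $\iota(x)=0$ otherwise. The volume $|S\cap Q(x,h)|$ is continuous in $x$. By \eqref{eq:iso}, $\iota$ is therefore locally constant in $U$.

\step{Step 3: proof of \eqref{eq:cut}.}
Put $\delta=h^{1-d}$ and define a Lipschitz function $\chi$, with values in $[0,1]$, by
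\[
\chi+\delta=\max\big\{\delta,\ (1+\delta)e^{-(\ell/h-3)_+}\big\}.
\]
Then $\chi=1$ where $\ell\le3h$. Also $\chi=0$ where $\ell\ge R-4h$, because $\log(1+1/\delta)\le d\log h$. The function $\log(\chi+\delta)$ is $h^{-1}$-Lipschitz in the maximum norm.

Since $\chi=1$ on $q_z$ for every quiet $z$, we have
\begin{equation}\label{eq:part1}
\Big|\int_O(1-\chi)\,u\cdot D\one_S\Big|\le\int_O(1-\chi)\,u^*\,d(\pi+\tau).
\end{equation}
The function $\iota\chi$ is Lipschitz and has compact support in $U$. Hence $\int\iota\,u\cdot\nabla\chi=0$, and
\[
\int_O\chi\,u\cdot D\one_S=-\int_U(\one_S-\iota)\,u\cdot\nabla\chi .
\]
Tile $\R^d$ by cubes $Q$ of side $2h$. If $\chi$ is not constant on $Q$, then $h<\ell<R-2h$ on $Q$. So $Q\subset U$, the function $\iota$ is constant on $Q$, and $Q$ meets no $q_z$ with $z$ quiet. On such a cube,
\[
\int_Q|\one_S-\iota|\le e^{-2}h\,(\pi+\tau)(Q),\qquad \sup_Q|u|\le\inf_Qu^*,\qquad \|\nabla\chi\|_{L^\infty(Q)}\le\frac{e^2}h\inf_Q(\chi+\delta).
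\]
Multiplying these bounds and summing over $Q$, we get
\begin{equation}\label{eq:part2}
\Big|\int_O\chi\,u\cdot D\one_S\Big|\le\int_O(\chi+\delta)\,u^*\,d(\pi+\tau).
\end{equation}
The right-hand sides of \eqref{eq:part1} and \eqref{eq:part2} add up to $(1+\delta)\int_Ou^*\,d(\pi+\tau)$. On $O$ we have $\delta u^*\le h^{1-d}m_Z$. With \eqref{eq:crossed}, this proves \eqref{eq:cut} for a suitable $C_0$.

\step{Step 4: duality.}
Let $\phi\in C_c^\infty(\R^d)$. By Sard's theorem, \eqref{eq:cut} applies to $S_0=\{\phi>t\}$ for almost every $t$. The coarea formula gives
\[
\Big|\int_Ou\cdot\nabla\phi\Big|\le\int_{O\setminus E}\omega\,|\nabla\phi| .
\]
Thus $\omega\nabla\phi\mapsto\int_Ou\cdot\nabla\phi$ is a well-defined linear form, of norm at most one, on a subspace of $L^1(O\setminus E;\R^d)$. By the Hahn--Banach theorem there is a field $X$ on $O\setminus E$ with $|X|\le\omega$ and $\int_{O\setminus E}X\cdot\nabla\phi=\int_Ou\cdot\nabla\phi$ for all $\phi$. Take $u'=X$ on $O\setminus E$, $u'=0$ on $E$, and $u'=u$ elsewhere.
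\end{proof}

\subsection{Lowering the speed by a prescribed amount}

The next lemma has no sparsity assumption.

\begin{lemma}\label{lem:damp}
Let $g:\Z^d\to[0,\infty)$ have finite support, and put $G(x)=\sum_{z\in\Z^d\cap Q(x,2R)}g(z)$. There is a solenoidal $u'\in L^\infty_{\rm loc}(\R^d)$ such that, almost everywhere,
\begin{itemize}
\item[(1)] $|u-u'|\le CG$;
\item[(2)] $u'(x)=0$ if $u$ vanishes on $Q(x,3R)$;
\item[(3)] $|u'|\le\big(m(z)-g(z)+C_1h^{1-d}G(z)\big)_+$ on $q_z$, for every $z\in\Z^d$, where $C_1=C_0+c_0^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $z$ \emph{heavy} if $g(z)>c_0^{-1}h^{1-d}G(z)$. Suppose that a cube $Q(x,2h)$ contains $n\ge1$ heavy sites, and let $\Sigma>0$ be the sum of $g$ over them. Each of them has $G(z)\ge\Sigma$. Summing, we find $\Sigma>nc_0^{-1}h^{1-d}\Sigma$. So the heavy sites satisfy \eqref{eq:sparse}.

Let $\theta(z)$ be the largest number in $[0,1]$ with $\theta(z)m(z)\le g(z)$. For $0<t<1$, let $Z_t$ be the set of heavy sites with $\theta(z)>t$. Only finitely many different sets occur. For each of them choose a field $u^t$ by Lemma \ref{lem:block}, and put $u'=\int_0^1u^t\,dt$. We have
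\begin{equation}\label{eq:layer}
\int_0^1m_{Z_t}(x)\,dt\le\sum_{z\in Q(x,R)}\theta(z)m(z)\le\sum_{z\in Q(x,R)}g(z).
\end{equation}
Lemma \ref{lem:block} gives $|u-u^t|\le(2+C_0)m_{Z_t}$, and (1) follows. If $u$ vanishes on $Q(x,3R)$, then $u^*(x)=m_{Z_t}(x)=0$, and (2) follows.

Now let $x\in q_z$. Then $u^*(x)\le m(z)$, and the right-hand side of \eqref{eq:layer} is at most $G(z)$. There are three cases.
\begin{itemize}
\item If $z$ is heavy and $\theta(z)=1$, then $u'(x)=0$.
\item If $z$ is heavy and $\theta(z)<1$, then $\theta(z)m(z)=g(z)$, and $u^t(x)=0$ for $t<\theta(z)$. Hence $|u'(x)|\le m(z)-g(z)+C_0h^{1-d}G(z)$.
\item If $z$ is not heavy, then $|u'(x)|\le m(z)+C_0h^{1-d}G(z)\le m(z)-g(z)+C_1h^{1-d}G(z)$.
\end{itemize}
This proves (3).
\end{proof}

\subsection{Summation over the scales}

Put $L=10R$. Since $L$ is of order $h\log h$, we can fix $h=h(d)$ so large that
\begin{equation}\label{eq:gap}
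4^dC_1\,h^{1-d}L^{d-2}\le\tfrac12 .
\end{equation}
This is where the gap between the exponents $d-1$ and $d-2$ enters.

For Darcy's law we shall need potentials of finite range, with a range that varies from hole to hole. Given finite positive measures $\nu_1,\dots,\nu_n$ with compact support, and numbers $\ell_1,\dots,\ell_n>0$, define
\[
P_s(x)=\sum_i\int_{B(x,\ell_i)}\frac{d\nu_i(y)}{|x-y|^{d-s}}\quad(s=1,2),\qquad W(x)=\sum_i\frac{\nu_i(B(x,\ell_i))}{\ell_i^{d-2}} .
\]

\begin{proposition}\label{prop:corr}
There are a constant $C_*\ge1$ and, for each $r>0$, a probability measure $\zeta_r$ with compact support in $B_r$, such that the following holds. Let $u$ be a smooth bounded solenoidal field on $\R^d$. Assume that $\ell_i\le r$ for all $i$ and that $P_1\in L^2(\R^d)$. Then there is a solenoidal $b\in H^1(\R^d)$ with compact support such that, with $\tilde u=\zeta_r*u-b$,
\begin{itemize}
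\item[(1)] $|b|\le CP_2$ and $|\nabla b|\le CP_1$ almost everywhere;
\item[(2)] $|\tilde u|\le\|u\|_{L^\infty}+CW$ almost everywhere;
\item[(3)] $\tilde u$ vanishes near $x$ if $P_2(x)>C_*\big(\|u\|_{L^\infty}+W(x)\big)$, or if $\dist(x,\supp u)\ge r$.
\end{itemize}
\end{proposition}

\begin{proof}\
\step{Step 1: the iteration.}
Let $r_j=L^{-j}r/(2\sqrt d)$ for $j\ge0$. Let $j_i\ge1$ be the first index with $2\sqrt d\,r_{j_i-1}\le\ell_i$. Then $r_{j_i}$ is comparable to $\ell_i$. Put $\nu^j=\sum_{i:\,j_i\le j}\nu_i$, so that $\nu^0=0$. Fix a smooth probability density $\psi$ with compact support in $Q(0,1)$, and let $\psi_j=r_j^{-d}\psi(\cdot/r_j)$.

Start from $u_0=u$. Given $u_{j-1}$, apply Lemma \ref{lem:damp} to it, rescaled to the lattice $r_j\Z^d$, with
\[
g_j(z)=r_j^{2-d}\,\nu^j(Q(z,2r_j)).
\]
Write the resulting field as $u_{j-1}-b_j$, and set $u_j=\psi_j*(u_{j-1}-b_j)$. This field is again smooth and solenoidal. Each point lies in at most $4^d$ of the cubes $Q(z,2r_j)$. So the function $G_j$ associated with $g_j$ satisfies
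\begin{equation}\label{eq:G}
G_j(y)\le4^dr_j^{2-d}\,\nu^j(Q(x,r_{j-1}))\qquad\text{for }y\in Q(x,r_j).
\end{equation}

\step{Step 2: the potential bounds.}
We have
\[
u_J=\psi_1*\dots*\psi_J*u-b^J,\qquad b^J=\sum_{j=1}^J\psi_j*\dots*\psi_J*b_j .
\]
The kernel $\psi_j*\dots*\psi_J$ is supported in $Q(0,2r_j)$, and its gradient has $L^1$ norm at most $C/r_j$. By Lemma \ref{lem:damp}(1) and \eqref{eq:G},
\[
|b^J(x)|\le C\sum_{j\ge1}r_j^{2-d}\nu^j(Q(x,2r_{j-1})),\qquad|\nabla b^J(x)|\le C\sum_{j\ge1}r_j^{1-d}\nu^j(Q(x,2r_{j-1})).
\]
For $j\ge j_i$ we have $Q(x,2r_{j-1})\subset B(x,\ell_i)$. Summing the geometric series under the integrals gives $|b^J|\le CP_2$ and $|\nabla b^J|\le CP_1$.

Since $P_2\le rP_1$, the fields $b^J$ are bounded in $H^1$, and their supports lie in a fixed compact set. A subsequence converges, weakly in $H^1$ and almost everywhere, to a solenoidal field $b$ that satisfies (1). Let $\zeta_r$ be the infinite convolution of the $\psi_j$. Along the same subsequence, $u_J\to\tilde u$ almost everywhere.

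\step{Step 3: a recursion for the speed.}
Fix $x$ and put
\[
m_j=\sup_{Q(x,r_j)}|u_j|,\qquad\gamma_j=r_j^{2-d}\nu^j(Q(x,r_j)),\qquad\omega_j=r_{j-1}^{2-d}(\nu^j-\nu^{j-1})(Q(x,r_{j-1})).
\]
Let $z\in r_j\Z^d$ be a nearest site to $x$. The rescaled cube $q_z$ contains $Q(x,2r_j)$. Moreover $Q(z,2Rr_j)\subset Q(x,r_{j-1})$ and $g_j(z)\ge\gamma_j$. By \eqref{eq:G}, $G_j(z)\le4^dL^{d-2}(\gamma_{j-1}+\omega_j)$. Lemma \ref{lem:damp}(3) and \eqref{eq:gap} now give
\begin{equation}\label{eq:rec}
m_j\le\big(m_{j-1}-\gamma_j+\tfrac12\gamma_{j-1}+\tfrac12\omega_j\big)_+ ,\qquad j\ge1 .
\end{equation}
We also have
\begin{equation}\label{eq:wiener}
\sum_{j\ge1}\omega_j\le CW(x),\qquad P_2(x)\le C\sum_{j\ge1}\gamma_j+CW(x).
\end{equation}
The first bound follows from the choice of $j_i$. For the second, consider the integral against $\nu_i$ in $P_2(x)$. The points with $|x-y|\ge r_{j_i}$ contribute at most $C\ell_i^{2-d}\nu_i(B(x,\ell_i))$. The other points satisfy $|x-y|^{2-d}\le L^{d-2}\sum_{j\ge j_i}r_j^{2-d}\one_{Q(x,r_j)}(y)$.

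\step{Step 4: conclusion.}
Suppose first that $m_j=0$ for some $j\ge0$. By Lemma \ref{lem:damp}(2), if $u_{J-1}$ vanishes on $Q(x,t)$, then $u_J$ vanishes on $Q(x,t-4Rr_J)$. Since $4R\sum_{J>j}r_J\le r_j/2$, all the later fields vanish on $Q(x,r_j/2)$, and so does $\tilde u$. This case occurs, with $j=0$, when $\dist(x,\supp u)\ge r$.

Suppose instead that $m_j>0$ for all $j$. Then the positive part in \eqref{eq:rec} can be dropped. Summing, and using $\gamma_0=0$, we find for every $J$ that
\[
m_J+\tfrac12\sum_{j=1}^J\gamma_j\le\|u\|_{L^\infty}+\tfrac12\sum_{j\ge1}\omega_j .
\]
By \eqref{eq:wiener}, this gives $|u_J(x)|\le\|u\|_{L^\infty}+CW(x)$ and $P_2(x)\le C_*(\|u\|_{L^\infty}+W(x))$. The two cases together prove (2) and (3).
\end{proof}

\begin{corollary}\label{cor:small}
There is $c_1>0$ with the following property. Let $u$ be smooth and solenoidal with $|u|\le1$. Let $r>0$, and let $K$ be a finite union of closed balls with $\capa(K)\le c_1r^{d-2}$. Then there is a solenoidal $b\in H^1(\R^d)$, with compact support, such that $\zeta_r*u-b$ vanishes near $K$ and is supported in $\supp u+B_r$, and
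\[
\|\nabla b\|_{L^2}^2\le C\capa(K),\qquad|b|\le C,\qquad|\nabla b|\le\frac C{\dist(\cdot,K)} .
\]
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:corr} with the single measure $\nu_1=4C_*\mu_K$ and with $\ell_1=r$. By \eqref{eq:equil}, $r^{2-d}\nu_1(\R^d)\le1$ if $c_1$ is small. Then $W\le1$ everywhere, and $P_2\ge4C_*-1>2C_*$ on $K$. The bounds on $b$ follow from \eqref{eq:equil} and from $I_1\mu_K\le I_2\mu_K/\dist(\cdot,K)$.
\end{proof}

\section{Comparison of capacities and of eigenvalues}\label{sec:cap}

\begin{proof}[Proof of Theorem \ref{thm:cap}]
Let $|\xi|=1$. If $w$ is admissible in \eqref{eq:M}, then $w\cdot\xi$ is admissible for $\capa(K)$. This gives the lower bound.

As $M$ is monotone, it suffices to prove the upper bound for finite unions of closed balls. Apply Corollary \ref{cor:small} to the constant field $u=\xi$, with $r$ large. Since $\zeta_r*\xi=\xi$, the field $b$ equals $\xi$ near $K$. Hence $M(K)\xi\cdot\xi\le\|\nabla b\|_{L^2}^2\le C\capa(K)$.

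The last assertion follows from \eqref{eq:main} and the countable subadditivity of $\capa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eig}]
The lower bound is clear. For the upper bound we count cubes, as in the classical capacitary criteria of Molchanov and Maz'ya \cite{Ma}. Tile $\R^d$ by cubes $Q$ of side $2t$. Call $Q$ \emph{thin} if $\capa(\ol Q\setminus U)<\delta t^{d-2}$, where $\delta=\delta(d)$ is chosen below.

We claim that a thin cube carries $d$ nonzero fields in $\cV(Q\cap U)$ with disjoint supports and Rayleigh quotients at most $Ct^{-2}$. By scaling, let $Q=Q(0,1)$. Fix nonzero $\varphi_1,\dots,\varphi_d\in\cV(Q)$ with disjoint supports and $|\varphi_l|\le1$. Fix $r$ so small that $\zeta_r*\varphi_l\ne0$ and that the sets $\supp\varphi_l+\ol B_r$ are disjoint subsets of $Q$. Cover $\ol Q\setminus U$ by a finite union of closed balls of capacity less than $\delta$. For small $\delta$, Corollary \ref{cor:small} gives fields $\zeta_r*\varphi_l-b_l$ with compact support in $Q\cap U$ and $\|b_l\|_{H^1}\le C\sqrt\delta$. Taking $\delta$ small and mollifying proves the claim.

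Let $n\le\infty$ be the number of thin cubes. If $dn\ge k$, the claim gives $\Lambda_k(U)\le Ct^{-2}$. If $dn<k$, every $k$-dimensional subspace of $C^\infty_c(U;\R^d)$ contains a nonzero field with mean zero on each thin cube. Poincar\'e's inequality on the thin cubes and \eqref{eq:mazya} on the others then give $\lambda_k(U)\ge ct^{-2}$. So $\Lambda_k(U)\le Ct^{-2}$ whenever $ct^{-2}>\lambda_k(U)$, which proves the theorem.
\end{proof}

\section{Homogenization in the three regimes}\label{sec:hom}

We assume the hypotheses of Theorem \ref{thm:hom}. We fix a realization for which the countably many instances of the ergodic theorem used below are valid. In the super-critical regime we also require the conclusions of Appendix \ref{app:poisson}. Constants may now depend on the data, the realization and a fixed test field. They do not depend on $\eps$, and any dependence on the integer $k$ below is displayed. Sums over holes run over the points $z\in\Phi$ with $\eps z\in\Omega$.

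\subsection{Good and bad holes}

The hole at $\eps z$ lies in the closed ball of radius $s_z=a\rho_z$. Let $s_*$ be the largest of these radii. For every $k$,
\[
s_*^{d/\alpha}\le(ak)^{d/\alpha}+\eps^d\sum_{\rho_z>k}\rho_z^{d/\alpha}.
\]
So \eqref{eq:moment} and the ergodic theorem give $s_*\to0$. We take $\eps$ so small that $s_*\le1/e$.

Put $\kappa=\frac12(1-\frac1\alpha)\in(0,\frac12)$. The \emph{halo} of a hole is the ball $H_z=B(\eps z,3s_z^{1-\kappa})$. Since $d(1-\kappa)=d/\alpha+d\kappa$, we have
\begin{equation}\label{eq:halo}
|H_z|=Cs_z^{d\kappa}\,\eps^d\rho_z^{d/\alpha}\le C\eps^d\rho_z^{d/\alpha}.
\end{equation}

A point $z\in\Phi$ is \emph{$k$-regular} if $\rho_z\le k$ and $B(z,2/k)$ contains no other point of $\Phi$. A hole is \emph{$k$-good} if $z$ is $k$-regular and $B(\eps z,\eps/k)$ meets the halo of no other hole. The remaining holes are \emph{$k$-bad}. The set of $k$-good holes increases with $k$.

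\begin{lemma}\label{lem:bad}
The numbers $\beta_k=\limsup_{\eps\to0}\eps^d\sum_{z\ k\text{-bad}}\rho_z^{d/\alpha}$ tend to zero as $k\to\infty$.
\end{lemma}

\begin{proof}
The points that are not $k$-regular contribute at most $C\langle\rho^{d/\alpha}\one_{\text{not $k$-regular}}\rangle$. This tends to zero by dominated convergence.

Now let $z$ be $k$-regular and $k$-bad, and fix $k'$. Since $\alpha(1-\kappa)>1$, the halos of the holes with $\rho_y\le k'$ have radius less than $\eps/k$ for small $\eps$. So $B(\eps z,\eps/k)$ meets the halo of a hole with $\rho_y>k'$. The balls $B(\eps z,\eps/k)$ are disjoint. Comparing volumes and using \eqref{eq:halo}, we see that there are at most $Ck^d\sum_{\rho_y>k'}\rho_y^{d/\alpha}$ such points $z$. Their contribution to $\beta_k$ is at most $C_k\langle\rho^{d/\alpha}\one_{\rho>k'}\rangle$. Letting $k'\to\infty$ shows that it is zero.
\end{proof}

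In the next three subsections $\alpha\le\frac d{d-2}$. Thus $d-2\le d/\alpha$ and $\sigma_\eps\to\sigma_0\in\{0,1\}$. We shall often use that $\eps/\sigma_\eps=(a/\eps)^{(d-2)/2}\to0$.

\subsection{The corrector of the bad holes}

Fix $\varphi\in\cV(\Omega)$ and $0<r<\dist(\supp\varphi,\partial\Omega)$. Put $\varphi_r=\zeta_r*\varphi$.

\begin{lemma}\label{lem:badcorr}
For $k$ large and then $\eps$ small, there is a solenoidal $b\in H^1_0(\Omega)$ such that $\varphi_r-b$ is supported in $\supp\varphi+B_r$ and vanishes near all $k$-bad holes. It satisfies
\begin{equation}\label{eq:b1}
|b|\le C,\qquad\limsup_{\eps\to0}\big(\sigma_\eps^2\|\nabla b\|_{L^2}^2+\|b\|_{L^2}^2\big)\le C\beta_k ,
\end{equation}
and, for every $k_0\le k$ and every $k_0$-good hole $z$,
\begin{equation}\label{eq:b2}
|\nabla b|\le Ck_0/\eps\qquad\text{in }B(\eps z,\eps/(2k_0)).
\end{equation}
\end{lemma}

\begin{proof}
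We may assume that $|\varphi|\le1$. In this proof $y$ runs over the $k$-bad holes. Note that
\begin{equation}\label{eq:sumcap}
\sigma_\eps^2\sum_ys_y^{d-2}=\eps^d\sum_y\rho_y^{d-2}\le\beta_k+o(1).
\end{equation}

\step{The critical regime.}
Let $K=\bigcup_y\ol{B(\eps y,s_y)}$. By \eqref{eq:sumcap}, $\capa(K)\le C\beta_k+o(1)$. For large $k$ we can apply Corollary \ref{cor:small}, and Poincar\'e's inequality in $\Omega$ gives \eqref{eq:b1}. The ball in \eqref{eq:b2} is at distance at least $\eps/(2k_0)$ from $K$, so \eqref{eq:b2} holds too.

\step{The super-critical regime.}
We apply Proposition \ref{prop:corr} with
\[
d\nu_y=As_y^{-2}\one_{B(\eps y,s_y)}\,dx,\qquad\ell_y=2s_y^{1-\kappa}.
\]
For small $\eps$ we have $\ell_y\le r$. We choose $A=A(d)$ so that $P_2\ge3C_*$ on each $\ol{B(\eps y,s_y)}$. Direct computation gives
\[
W\le C\sum_ys_y^{\kappa(d-2)}\one_{H_y},\qquad P_1\le C\sum_yf_y,\qquad f_y(x)=\frac{s_y^{d-2}\,\one_{H_y}(x)}{(s_y+|x-\eps y|)^{d-1}} .
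\]

Put $t_n=e^{-2^n}$, and say that a hole has \emph{class} $n\ge0$ if $t_{n+1}<s_y\le t_n$. By Lemma \ref{lem:overlap}, each point lies in at most $N$ halos of each class. Hence
\[
\sup W\le CN\sum_{n\ge0}\min\{s_*,t_n\}^{\kappa(d-2)}\longrightarrow0 .
\]
For small $\eps$, Proposition \ref{prop:corr} therefore shows that $\varphi_r-b$ vanishes near the bad holes and that $|b|\le C$. The field $b$ vanishes outside the halos of the bad holes. This gives \eqref{eq:b2} and, by \eqref{eq:halo}, the bound on $\|b\|_{L^2}$.

It remains to estimate $P_1$ in $L^2$. We have
\[
\|f_y\|_{L^2}^2\le Cs_y^{d-2},\qquad\|f_y\|_{L^1}\le Cs_y^{d-2}s_y^{1/2},\qquad\|f_y\|_{L^\infty}\le s_y^{-1}.
\]
Let $F_n$ and $\Sigma_n$ be the sums of $f_y$ and of $s_y^{d-2}$ over the bad holes of class $n$. Then
\[
\|F_n\|_{L^2}^2\le CN\Sigma_n,\qquad\|F_n\|_{L^1}\le Ct_n^{1/2}\Sigma_n,\qquad\sum_{n'\le n-2}\|F_{n'}\|_{L^\infty}\le CNt_n^{-1/2}.
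\]
Since $(\sum_nF_n)^2\le3\sum_nF_n^2+2\sum_nF_n\sum_{n'\le n-2}F_{n'}$, we obtain $\|P_1\|_{L^2}^2\le C\sum_ys_y^{d-2}$. Now \eqref{eq:sumcap} completes the proof of \eqref{eq:b1}.
\end{proof}

\subsection{The upper bound for the energy}

The field $w^\eps=u^\eps/\sigma_\eps^2$ minimizes $J_\eps$ on $V(\Omega^\eps)$, and the limit $u$ is the unique minimizer of $J_0$ on $V_0$, where
\[
J_\eps(w)=\int_\Omega\big(\sigma_\eps^2|\nabla w|^2-2f\cdot w\big),\qquad J_0(w)=\int_\Omega\big(\sigma_0^2|\nabla w|^2+\ol Mw\cdot w-2f\cdot w\big).
\]
Here $V_0=V(\Omega)$ if $\sigma_0=1$. If $\sigma_0=0$, then $V_0$ is the closure of $\cV(\Omega)$ in $L^2$ and the gradient term is absent. In the critical regime the solution operators are uniformly bounded from $H^{-1}$ to $H^1_0$. By density we may therefore assume in both regimes that $f\in L^q(\Omega)$ with $q>2$.

\begin{proposition}\label{prop:upper}
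We have $\limsup_{\eps\to0}J_\eps(w^\eps)\le J_0(u)$.
\end{proposition}

\begin{proof}
The fields $\varphi_r$ are dense in $V_0$, so it suffices to prove the bound with $J_0(\varphi_r)$ on the right. Take $b$ from Lemma \ref{lem:badcorr} and put $\tilde\varphi=\varphi_r-b$.

\step{Step 1: the correctors of the good holes.}
Let $z$ be $k$-good. By \eqref{eq:b2}, $\tilde\varphi$ is Lipschitz near $\eps z$, and we set $\xi_z=\tilde\varphi(\eps z)$. Take $\chi$ from Lemma \ref{lem:cell}(1) for $T_z$, $\xi_z$ and $t=\eps/(4ka)$, and put $c_z(x)=\chi((x-\eps z)/a)$. Let $c_z'$ be the result of applying the cut-off $\cC_{2ka}$, centred at $\eps z$, to $\tilde\varphi-\xi_z$. By \eqref{eq:b2} and \eqref{eq:cutoff}, $\|\nabla c_z'\|_{L^2}^2\le C_ka^d\eps^{-2}$.

The field $c_z+c_z'$ equals $\tilde\varphi$ near the hole at $\eps z$. It has compact support in $B(\eps z,\eps/k)$. These balls are disjoint and meet no other hole. Put $c=\sum_{z\ k\text{-good}}(c_z+c_z')$. Only holes within distance $\eps$ of $\supp\tilde\varphi$ contribute. Hence $\varphi_r-b-c\in V(\Omega^\eps)$ for small $\eps$.

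There are $O(\eps^{-d})$ holes, so $\sigma_\eps^2\sum_z\|\nabla c_z'\|_{L^2}^2\le C_k(a/\eps)^2\to0$. By Lemma \ref{lem:cell}(1), for fixed $k$,
\begin{equation}\label{eq:c}
\sigma_\eps^2\|\nabla c\|_{L^2}^2\le\eps^d\sum_{z\ k\text{-good}}M(T_z)\xi_z\cdot\xi_z+o(1)\le C+o(1).
\end{equation}
Poincar\'e's inequality in each ball gives $\|c\|_{L^2}\le C\eps/\sigma_\eps\to0$.

\step{Step 2: the values of $b$ at the good holes.}
Let $k_0\le k$ and $0<\theta<\frac12$. If $z$ is $k_0$-good, then \eqref{eq:b2} gives
\[
|b(\eps z)|^2\le C\theta^2+2\fint_{B(\eps z,\theta\eps/k_0)}|b|^2 .
\]
At the other $k$-good holes we use $|b|\le C$. With \eqref{eq:b1}, this yields
\[
\limsup_{\eps\to0}\ \eps^d\sum_{z\ k\text{-good}}\rho_z^{d-2}|b(\eps z)|^2\le C\beta_{k_0}+C\theta^2+C_{k_0}\theta^{-d}\beta_k .
\]
Letting $k\to\infty$, then $\theta\to0$ and $k_0\to\infty$, we see that the left-hand side tends to zero as $k\to\infty$. Now $\xi_z=\varphi_r(\eps z)-b(\eps z)$. So \eqref{eq:c} and the ergodic theorem give
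\[
\limsup_{k\to\infty}\ \limsup_{\eps\to0}\ \sigma_\eps^2\|\nabla c\|_{L^2}^2\le\int_\Omega\ol M\varphi_r\cdot\varphi_r .
\]

\step{Step 3: conclusion.}
The cross term $\int\nabla\varphi_r:\nabla c=-\int\Delta\varphi_r\cdot c$ tends to zero with $\eps$. By \eqref{eq:b1}, \eqref{eq:c} and Lemma \ref{lem:bad}, the terms of $J_\eps(\varphi_r-b-c)$ that contain $b$ vanish when $\eps\to0$ and then $k\to\infty$. Since $J_\eps(w^\eps)\le J_\eps(\varphi_r-b-c)$, we obtain $\limsup_{\eps\to0}J_\eps(w^\eps)\le J_0(\varphi_r)$.
\end{proof}

\subsection{The lower bound for the energy}

\begin{proposition}\label{prop:lower}
Let $0<\delta<1$. For small $\eps$ there is a measurable set $F_\eps\subset\Omega$ with $|\Omega\setminus F_\eps|\le\delta$ such that
\begin{equation}\label{eq:lower}
(1-\delta)\int_{F_\eps}\big(\sigma_\eps^2|\nabla w|^2+\ol Mw\cdot w\big)\le\sigma_\eps^2\int_\Omega|\nabla w|^2\qquad\text{for all }w\in V(\Omega^\eps).
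\end{equation}
\end{proposition}

\begin{proof}
We may take $\delta$ rational and $w\in\cV(\Omega^\eps)$. For integers $k,n$ and for $0<\theta<1/k$, define the bounded stationary matrix fields
\[
\mathsf M=\sum_{z\in\Phi\ k\text{-regular}}M(T_z)\frac{\one_{B(z,\theta)}}{|B_\theta|},\qquad\mathsf M_n(y)=\fint_{B(y,n)}\mathsf M .
\]
Let $A$ be the union of the disjoint balls $B(\eps z,\eps\theta)$ over the $k$-regular points with $\eps z\in\Omega$. Write $\Omega_t=\{x\in\Omega:\dist(x,\partial\Omega)>t\}$. Below, $o(1)$ refers to $\eps\to0$ with $k,n,\theta$ fixed, and it is uniform in $w$.

In each ball of $A$ we apply Lemma \ref{lem:cell}(2), with $2t=\eps\theta/a$, and Poincar\'e's inequality. Since $\eps=o(\sigma_\eps)$, summation gives
\[
\int_{\Omega_\eps}\mathsf M(x/\eps)\,w\cdot w\le(1+o(1))\,\sigma_\eps^2\int_A|\nabla w|^2 .
\]
For $|y|\le n$ we have $\|w(\cdot+\eps y)-w\|_{L^2}\le n\eps\|\nabla w\|_{L^2}$. So we may replace $w$ by $w(\cdot+\eps y)$ on the left, at a cost of $o(1)\sigma_\eps^2\|\nabla w\|_{L^2}^2$. Averaging over $y\in B_n$, we get
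\[
\int_{\Omega_{(n+1)\eps}}\mathsf M_n(x/\eps)\,w\cdot w\le\sigma_\eps^2\int_A|\nabla w|^2+o(1)\,\sigma_\eps^2\int_\Omega|\nabla w|^2 .
\]
Hence \eqref{eq:lower} holds for small $\eps$ with
\[
F_\eps=\big\{x\in\Omega_{(n+1)\eps}\setminus A:\ \mathsf M_n(x/\eps)\ge(1-\tfrac\delta2)\ol M\big\}.
\]

We now choose the parameters. First take $k$ so large that $\mathbb E\,\mathsf M(0)=\langle M(T)\one_{k\text{-regular}}\rangle\ge(1-\frac\delta4)\ol M$. Next take $\theta$ so small that $\limsup_{\eps\to0}|A|\le\delta/3$. By the ergodic theorem, $\mathsf M_n(0)\to\mathbb E\,\mathsf M(0)$ almost surely. So for large $n$ the inequality $\mathsf M_n(0)\ge(1-\frac\delta2)\ol M$ fails with probability at most $\delta/(3|\Omega|)$. A last application of the ergodic theorem gives $\limsup_{\eps\to0}|\Omega\setminus F_\eps|\le2\delta/3$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hom}}\

\step{The super-critical and critical regimes.}
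For $1\le p<2$, small $\eps$ and $w\in V(\Omega^\eps)$, we have $\|w\|_{L^p}\le C_p\sigma_\eps\|\nabla w\|_{L^2}$. This is Poincar\'e's inequality in the critical regime and Lemma \ref{lem:poincare} in the super-critical one. Since $\sigma_\eps^2\|\nabla w^\eps\|_{L^2}^2=\int f\cdot w^\eps$, both $\sigma_\eps\|\nabla w^\eps\|_{L^2}$ and $\|w^\eps\|_{L^p}$ are bounded, for every $p<2$.

Apply Proposition \ref{prop:lower} with $\delta=\delta_\eps$ tending to zero slowly. By H\"older's inequality, $\one_{\Omega\setminus F_\eps}w^\eps\to0$ in $L^p$ for every $p<2$. By \eqref{eq:lower}, $\one_{F_\eps}w^\eps$ is bounded in $L^2$. Let $w$ be its weak limit along some sequence $\eps\to0$. Then $w^\eps\rightharpoonup w$ in $L^p$, so $w$ is solenoidal in $\R^d$ and vanishes outside $\Omega$. If $\sigma_0=1$, then also $w^\eps\rightharpoonup w$ in $H^1_0(\Omega)$ and $\one_{F_\eps}\nabla w^\eps\rightharpoonup\nabla w$ in $L^2$. In both cases $w\in V_0$; see Appendix \ref{app:tools}.

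By \eqref{eq:lower}, weak lower semicontinuity and Proposition \ref{prop:upper},
\[
J_0(w)\le\liminf J_\eps(w^\eps)\le\limsup J_\eps(w^\eps)\le J_0(u).
\]
So $w=u$, and the whole family converges. This proves item (2). When $\sigma_0=0$, equality in this chain forces $\int_{F_\eps}\ol Mw^\eps\cdot w^\eps\to\int_\Omega\ol Mu\cdot u$. Hence $\one_{F_\eps}w^\eps\to u$ strongly in $L^2$, which proves item (1).

\step{The sub-critical regime.}
Let $K$ be the union of all the balls $\ol{B(\eps z,s_z)}$. Now $d-2>d/\alpha$, and
\[
\capa(K)\le C\sum_zs_z^{d-2}\le Cs_*^{\,d-2-d/\alpha}\,\eps^d\sum_z\rho_z^{d/\alpha}\longrightarrow0 .
\]
By Corollary \ref{cor:small}, each field $\varphi_r$ is a strong $H^1$ limit of fields in $V(\Omega^\eps)$. By density, so is $u$. Since $u^\eps$ is the orthogonal projection of $u$ onto $V(\Omega^\eps)$, item (3) follows. \qed

\begin{remark}
In \cite{GH,Gi} the solution is sought among all solenoidal fields in $H^1_0(\Omega^\eps)$. For balls, the proof covers this formulation too. The competitors constructed above remain admissible. By a small dilation, Lemma \ref{lem:cell}(2) extends to fields that vanish only on the ball $T$. Lemma \ref{lem:poincare} does not use the divergence constraint.
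\end{remark}

\appendix

\section{Classical tools}\label{app:tools}

\emph{Solenoidal cut-off.} For $t>0$ there is a linear map $\cC_t$, from solenoidal fields in $H^1(B_{2t})$ to solenoidal fields in $H^1_0(B_{2t})$, such that $\cC_tv=v$ in $B_t$ and
\begin{equation}\label{eq:cutoff}
\|\nabla\cC_tv\|_{L^2(A_t)}\le C\big(\|\nabla v\|_{L^2(A_t)}+t^{-1}\|v\|_{L^2(A_t)}\big),\qquad A_t=B_{2t}\setminus B_t .
\end{equation}
One multiplies $v$ by a scalar cut-off and corrects the divergence in $A_t$ with Bogovskii's operator \cite[Section III.3]{Ga}. The compatibility condition holds because $v$ has no flux through $\partial B_t$.

\smallskip
\emph{Maz'ya's inequality} \cite[Chapter 14]{Ma}. Let $Q$ be a cube, and let $v\in C^\infty(\ol Q)$ vanish on a compact set $F\subset\ol Q$. Then
\begin{equation}\label{eq:mazya}
\capa(F)\int_Q|v|^2\le C|Q|\int_Q|\nabla v|^2 .
\end{equation}

\emph{Density in Lipschitz domains} \cite[Chapter I, \S1]{Te}. Let $\Omega$ be a bounded Lipschitz domain. Then $V(\Omega)$ consists of all solenoidal fields in $H^1_0(\Omega)$. The $L^2$ closure of $\cV(\Omega)$ consists of all $L^2$ fields whose extension by zero is solenoidal.

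\smallskip
\emph{The ergodic theorem} \cite[Section 12.2]{DV}. Let the marked process be stationary and ergodic. If $\langle|F|\rangle<\infty$, then almost surely $\eps^d\sum_{z\in\Phi}F_z\delta_{\eps z}$ converges vaguely to $\langle F\rangle\,dx$. If $Y$ is a stationary random field built from the process and $\mathbb E|Y(0)|<\infty$, then almost surely $Y(x/\eps)\,dx$ converges vaguely to $\mathbb EY(0)\,dx$.

\section{Two estimates for Poisson holes}\label{app:poisson}

Here the hypotheses are those of Theorem \ref{thm:hom}(1), and the notation is that of Section \ref{sec:hom}. Recall that $t_n=e^{-2^n}$, so that $t_{n+1}=t_n^2$.

\begin{lemma}\label{lem:overlap}
Let $N\ge2/\kappa$ be an integer. Almost surely, for all small $\eps$ and all $n\ge0$, no point lies in more than $N$ halos of class $n$.
\end{lemma}

\begin{proof}
Suppose that, for the parameter $\eps'$, a point $x'$ lies in $N+1$ halos of class $n$. Let $\eps\in[\eps',2\eps')$ be a power of $2$. The point $x=(\eps/\eps')x'$ lies in a fixed bounded set. With $s_y=\eps^\alpha\rho_y$, the $N+1$ centres satisfy $t_{n+1}<s_y\le2^\alpha t_n$ and $|x-\eps y|\le6s_y^{1-\kappa}$. Move $x$ to a nearest point of a fixed $t_{n+1}$-net of that bounded set, with at most $Ct_n^{-2d}$ points. Then
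\[
t_{n+1}<s_y\le2^\alpha t_n,\qquad|x-\eps y|\le7s_y^{1-\kappa}.
\]

For a given $x$, the number of $y\in\Phi$ with these two properties is a Poisson variable. As in \eqref{eq:halo}, its mean is at most
\[
\mu_{n,\eps}=Ct_n^{d\kappa}\big\langle\rho^{d/\alpha}\one_{\{t_{n+1}<\eps^\alpha\rho\le2^\alpha t_n\}}\big\rangle .
\]
It exceeds $N$ with probability at most $\mu_{n,\eps}^{N+1}$. For fixed $\rho$, the indicator is nonzero for at most $C2^n$ dyadic values of $\eps$. So \eqref{eq:moment} gives $\mu_{n,\eps}\le Ct_n^{d\kappa}$ and $\sum_\eps\mu_{n,\eps}\le C2^nt_n^{d\kappa}$. Therefore
\[
\sum_{n\ge0}\ \sum_{\eps\text{ dyadic}}t_n^{-2d}\mu_{n,\eps}^{N+1}\le C\sum_{n\ge0}2^nt_n^{d\kappa}<\infty .
\]
By the Borel--Cantelli lemma, almost surely only finitely many pairs $(n,\eps)$ occur.
\end{proof}

The next inequality was proved for balls in \cite{Gi}, using Voronoi cells. We give a short proof for general shapes.

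\begin{lemma}\label{lem:poincare}
Almost surely, for every $p\in[1,2)$ there is $C_p$ such that $\|w\|_{L^p}\le C_p\sigma_\eps\|\nabla w\|_{L^2}$ for all small $\eps$ and all $w\in H^1_0(\Omega^\eps)$.
\end{lemma}

\begin{proof}
We may take $w\in C_c^\infty(\Omega^\eps)$. Choose $k$ so that the points $z\in\Phi$ with $\rho_z\le k$ and $\capa(T_z)\ge1/k$ have positive intensity. Let $Y(y)$ be $2$ plus the distance from $y$ to the nearest such point $z$. This field is stationary, and all its moments are finite because these points form a Poisson process.

For small $\eps$ and any $x$, the cube $Q(x,\eps Y(x/\eps))$ contains a compact set of capacity at least $ca^{d-2}$ on which $w$ vanishes. If $\eps z\in\Omega$, we take the hole at $\eps z$. Otherwise we take $\ol{B(\eps z,a)}\setminus\Omega$, which has volume at least $ca^d$ because $\Omega$ is Lipschitz. By \eqref{eq:mazya},
\[
\fint_{Q(x,\eps)}|w|^2\le C\sigma_\eps^2\,Y(x/\eps)^{2d}\,\mathcal M(|\nabla w|^2)(x),
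\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. For a fixed large ball $B$ containing $\Omega$, it follows that
\[
\int|w|^p=\int_B\Big(\fint_{Q(x,\eps)}|w|^p\Big)dx\le C\sigma_\eps^p\int_BY(x/\eps)^{dp}\,\big(\mathcal M(|\nabla w|^2)\big)^{p/2}dx .
\]
Let $p<p_1<2$. The weak $L^1$ bound for $\mathcal M$ gives $\int_B(\mathcal M(|\nabla w|^2))^{p_1/2}\le C\|\nabla w\|_{L^2}^{p_1}$. By the ergodic theorem, every power of $Y(\cdot/\eps)$ stays bounded in $L^1(B)$ as $\eps\to0$. H\"older's inequality completes the proof.
\end{proof}

\end{document}
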